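\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fC}{\mathfrak C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\sH}{\mathsf H}
\newcommand{\sG}{\mathsf G}
\newcommand{\sP}{\mathsf P}
\newcommand{\be}{\mathbf e}
\newcommand{\bff}{\mathbf f}
\newcommand{\bm}{\mathbf m}
\newcommand{\la}{\lambda}
\newcommand{\vac}{|0\rangle}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Quot}{\mathrm{Quot}}
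\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title[Integral bases in arbitrary rank]
{Integral operators and integral bases for moduli of sheaves of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The integral basis of Qin and Wang for the cohomology of Hilbert schemes of points is extended to moduli spaces, possibly singular, of sheaves of any rank $r$ on any smooth projective surface. The operators remain integral, and applied to vacuum classes they give a basis over $\Z[1/r]$. A corresponding splitting holds with torsion included. Every prime dividing $r$ has to be inverted.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth connected complex projective surface and $X^{[n]}$ its Hilbert scheme of $n$ points. The Betti numbers of $X^{[n]}$ were found by G\"ottsche \cite{Got}. Nakajima \cite{Nak} and Grojnowski \cite{Gro} explained his formula by identifying $\mathbb H_X=\bigoplus_n H^*(X^{[n]};\Q)$ with the Fock space of a Heisenberg algebra. Qin and Wang \cite{QW} showed that certain polynomials in the Heisenberg operators, although they have denominators, preserve integral classes. In this way they obtained a basis of $H^*(X^{[n]};\Z)/\Tor$ when $H^1(\cO_X)=H^2(\cO_X)=0$. Li and Qin \cite{LQ} extended this to all surfaces with $b_1=0$, and bases for $X^{[2]}$ in the presence of odd cohomology are given in \cite{KM, Men}. Totaro \cite{Tot}, following Markman \cite{Mar}, proved that $X^{[n]}$ has torsion-free cohomology if $X$ does.

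These basis theorems concern sheaves of rank one. In higher rank, Baranovsky \cite{Bar} constructed a Heisenberg action on the complex cohomology of the moduli spaces of stable sheaves. He assumed that rank and degree are coprime and that the canonical bundle is trivial or of negative degree, so that the moduli spaces are smooth and projective.

Our aim is to prove the theorem of Qin and Wang in every rank, for every surface, with no assumption of smoothness or coprimality. Fix $r\ge1$, a polarization and a line bundle $L$ on $X$. We let $(M_n)_{n\in\Z}$ be any one of the following sequences:
\begin{enumerate}
\item[(a)] the moduli spaces of slope stable torsion-free sheaves with rank $r$, determinant $L$ and $c_2=n$;
\item[(b)] the moduli stacks of slope stable, or of slope semistable, torsion-free sheaves with these invariants;
\item[(c)] the Quot schemes $\Quot(V,n)$ of subsheaves of colength $n$ in a vector bundle $V$ of rank $r$.
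\end{enumerate}
The Hilbert schemes are the case $r=1$ of (a) or (c). On $\bigoplus_nH^*(M_n;\Q)$ there are creation operators $\fa_{-m}(\alpha)$ and annihilation operators $\fa_m(\alpha)$, for $m>0$ and $\alpha\in H^*(X;\Q)$, which extend those of Nakajima and Baranovsky. A \emph{vacuum class} is a class killed by all annihilation operators. Let $\Omega_n\subset H^*(M_n;\Z)/\Tor$ be the lattice of integral vacuum classes.

For a partition $\la=(\la_1,\la_2,\dots)$ with $m_i$ parts equal to $i$, put $\fz_\la=\prod_i i^{m_i}m_i!$ and $\fa_{-\la}(\alpha)=\fa_{-\la_1}(\alpha)\fa_{-\la_2}(\alpha)\cdots$. For $\alpha\in H^2(X)$, let $\mathfrak m_{\la,\alpha}$ be the result of substituting $\fa_{-i}(\alpha)$ for the $i$-th power sum in the monomial symmetric function $m_\la$. Let $x\in H^4(X;\Z)$ be the class of a point and $\{\alpha_i\}$ a basis of $H^2(X;\Z)/\Tor$. Let $\{\beta_j\}$ and $\{\gamma_j\}$ be dual bases of $H^1(X;\Z)$ and $H^3(X;\Z)/\Tor$. Consider the operators
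\begin{equation}\label{ops}
\frac{\fa_{-\la}(1)}{\fz_\la}\;\fa_{-\mu}(x)\;
\prod_i\mathfrak m_{\nu^i,\alpha_i}\;
\prod_j\frac{\fa_{-\rho^j}(\beta_j)}{\fz_{\rho^j}}\,\fa_{-\sigma^j}(\gamma_j),
\end{equation}
where $\la,\mu,\nu^i$ are partitions and $\rho^j,\sigma^j$ are partitions with distinct parts. The \emph{weight} of (\ref{ops}) is the sum of the sizes of all these partitions.

\begin{theorem}\label{main}
Let $X$ and $r$ be arbitrary, and let $(M_n)$ be as in {\rm (a)}, {\rm (b)} or {\rm (c)}.
\begin{enumerate}
\item[{\rm (i)}] The operators {\rm (\ref{ops})} preserve $\bigoplus_nH^*(M_n;\Z)/\Tor$.
\item[{\rm (ii)}] For each $m\ge0$, apply the operators {\rm (\ref{ops})} of weight $m$ to a basis of $\Omega_{n-m}$. The resulting classes form a basis of $H^*(M_n;\Z[1/r])/\Tor$.
\end{enumerate}
\end{theorem}

For the Hilbert schemes nothing is inverted, and the vacuum classes are the multiples of $\vac=1\in H^0(X^{[0]})$. So we recover the theorems of \cite{QW, LQ}, with no condition on $X$. In higher rank the lattices $\Omega_n$ depend on the moduli of vector bundles, and we do not compute them. Under Baranovsky's assumptions $\Omega_n\otimes\mathbb C$ is the intersection cohomology of the Uhlenbeck compactification \cite{Bar}.

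In cases (a) and (c) the decomposition given by Theorem~\ref{main} holds before dividing by torsion.

\begin{theorem}\label{torsion}
Let $\Bbbk=\Z[1/r]$. In cases {\rm (a)} and {\rm (c)} there are complexes of $\Bbbk$-modules $P_n$, with $H^*(P_n)/\Tor=\Omega_n\otimes\Bbbk$, and quasi-isomorphisms
\[
R\Gamma(M_n;\Bbbk)\simeq\bigoplus_{m\ge0}
R\Gamma(X^{[m]};\Bbbk)\otimes^{L}_{\Bbbk}P_{n-m}[-2(r-1)m].
\]
In particular, if $r\ge2$ and $M_{n-m}\ne\emptyset$, then the group $H^i(X^{[m]};\Bbbk)$ is a direct summand of $H^{i+2(r-1)m}(M_n;\Bbbk)$.
\end{theorem}

One would like Theorem~\ref{main}~(ii) to hold over $\Z$, perhaps with other classes in place of the vacuum classes. This fails in every rank $r\ge2$, at every prime we have inverted. The $\Z$-span of the operators (\ref{ops}) is a ring $\mathbb H_\Z$ (Subsection~\ref{sub_int}), and the precise statement is the following.

\begin{theorem}\label{sharp}
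For every $r\ge2$ there are a polarized surface $X$ and a line bundle $L$ such that, in case {\rm (a)}, for every prime $p$ dividing $r$, the module $\bigoplus_nH^*(M_n;\Z_{(p)})/\Tor$ is not free over $\mathbb H_\Z\otimes\Z_{(p)}$.
\end{theorem}

The arguments of \cite{QW} use the stability of the cup product on $X^{[n]}$ and Poincar\'e duality, and neither is available on $M_n$. We replace the first by a correspondence between $X^{[m]}$ and the stack of sheaves of length $m$. It turns each integral class on $X^{[m]}$ into an integral creation operator and an integral annihilation operator in every rank (Proposition~\ref{key}). The annihilation operators then take the place of duality.

The action of classes on the stack of finite length sheaves by Hecke correspondences is that of Kapranov and Vasserot \cite{KV}, which we use on cohomology instead of homology. Its relation with Nakajima's operators is studied in \cite{Min, MMSV}. Commutation relations for Hecke operators are proved in \cite{Bar, Neg} for smooth moduli spaces, and in \cite{MMSV} on tautological classes for general ones. We need the Heisenberg relations on all classes, so we include a proof, built on computations of Lehn \cite{Lehn} and Negu\c t \cite{Neg}. For the rational cohomology in case (c), see \cite{JKMRS}.

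Sect.~\ref{sect_basics} defines the Hecke operators. Sect.~\ref{sect_int} treats integrality and Sect.~\ref{sect_rel} the commutation relations. The three theorems are proved in Sect.~\ref{sect_bases}.

\medskip\noindent
{\bf Conventions.} Cohomology has rational coefficients unless others are shown. A class is \emph{integral} if it comes from cohomology with coefficients in $\Z$, and an operator is \emph{integral} if it preserves such classes. Brackets are supercommutators. We write $K$ for the canonical bundle of $X$ and for its class, $S^mX$ for the symmetric product, and $(A,B)=\int AB$ on a smooth projective variety.

\section{\bf Basics on moduli of sheaves on surfaces}\label{sect_basics}

We use the bivariant groups $H^i(Y\xrightarrow{g}S)=\Hom(Rg_!\Z,\Z[i])$ of \cite{FM}, extended to stacks in \cite{Kh1, Kh2}. When $S$ is a point they are the Borel--Moore homology groups of $Y$. When $g$ is proper and representable, a bivariant class $\theta$ gives a Gysin map $v\mapsto g_*(v\cdot\theta)$ on cohomology. A quasi-smooth morphism $g$ of derived stacks has a fundamental class $[g]$, compatible with composition and base change.

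Each $M_n$ is of finite type, and $M_n=\emptyset$ for $n\ll0$; in cases (a) and (b) this is boundedness and the Bogomolov inequality \cite{HL}. In (b) no isomorphism $\det E\cong L$ is chosen. Until Subsection~\ref{sub_coarse} we are in case (b) or (c), so there is a universal sheaf $\cE$ on $M_n\times X$.

\subsection{\bf Sheaves of finite length}

The scheme of length $m$ quotients of a rank $r$ bundle supported at a given point is irreducible of dimension $rm-1$ \cite{Bar, EL}. Let $\fC_m$ be the stack of sheaves of length $m$ on $X$, with its support map to $S^mX$. Taking $r=m$ and dividing an open subset by $GL_m$, we see that the sheaves supported at a given point form an irreducible substack of dimension $-1$.

For a smooth projective variety $T$ over $S^mX$, put $\fC_T=T\times_{S^mX}\fC_m$. We need two examples.

For positive integers $\bm=(m_1,\dots,m_\ell)$ with sum $m$, let $X^{\bm}$ be $X^\ell$ with the map $(x_i)\mapsto\sum m_ix_i$. The part of $\fC_{X^{\bm}}$ where the $x_i$ take exactly $k$ distinct values has dimension $2k-k=k$. So $\fC_{X^{\bm}}$ has dimension $\ell$, and it has just one component $N_{\bm}$ of that dimension. We write $N_m$ when $\ell=1$.

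For $T=X^{[m]}$, let $\Gamma_m\subset\fC_T$ be the closure of the locus of pairs $(Z,\cO_Z)$ with $Z$ reduced. It has dimension $m$. Both $N_{\bm}$ and $\Gamma_m$ carry their reduced structures.

\subsection{\bf Hecke operators}\label{sub_hecke}

Consider the derived stack of exact sequences
\[
0\to E'\to E\to F\to0,
\]
with $E,E'$ torsion-free of rank $r$ and $F$ of length $m$. Let $\tau$ and $\tau'$ be the maps of derived stacks which remember $(F,E)$ and $(F,E')$. They exhibit it as an open substack of the total spaces of $R\Hom(E,F)$ and $R\Hom(F,E')[1]$. These complexes have amplitude $[0,1]$, so $\tau$ and $\tau'$ are quasi-smooth, of virtual relative dimensions $rm$ and $-rm$.

Passing between $E$ and $E'$ preserves the determinant, slope (semi)stability and the double dual. Hence the base changes to $E\in M_n$ and to $E'\in M_{n+m}$ have the same underlying classical stack $Q_{n,m}$. Over $M_n$ it is a relative Quot scheme of $E$. Over $M_{n+m}$ it is a relative Quot scheme of $\mathcal Ext^1(E',\cO_X)$: an extension amounts to a map $\mathcal Ext^1(E',\cO_X)\to\mathcal Ext^2(F,\cO_X)$, which is onto exactly when $E$ is torsion-free. So both projections are proper and representable.

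The classes $[\tau]$ and $[\tau']$ can be described concretely. Let $0\to W_1\to W_0\to\cE\to0$ be a resolution by vector bundles. Then $Q_{n,m}$ is open in the kernel of each of the maps of vector bundles
\begin{equation}\label{bundles}
\Hom(W_0,F)\to\Hom(W_1,F),\qquad \Ext^2(F,W_1)\to\Ext^2(F,W_0),
\end{equation}
over $\fC_m\times M_n$ and $\fC_m\times M_{n+m}$ respectively. Each kernel is the zero locus of a section of the second bundle on the total space of the first, and $[\tau]$, $[\tau']$ are given by the localized Euler classes.

Now let $\xi\in H^{BM}_{2d}(\fC_T;\Z)$. Put $Y=T\times_{S^mX}Q_{n,m}$, with projections $\phi:Y\to M_n$ and $\psi:Y\to M_{n+m}$. We have bivariant classes $\theta=[\tau]\cdot\xi$ for $\phi$ and $\theta'=[\tau']\cdot\xi$ for $\psi$. For $A\in H^*(T)$ define
\begin{equation}\label{ef}
e_\xi(A)v=\psi_*(A\cdot\phi^*v\cdot\theta'),\qquad
f_\xi(A)v=\phi_*(A\cdot\psi^*v\cdot\theta).
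\end{equation}
These operators raise and lower $n$ by $m$, and they are integral if $A$ is. By the projection formula they depend only on the image of $A\cap\xi$ in $H^{BM}_*(\fC_m)$.

Let $\xi$ and $\eta$ be such classes on $\fC_T$ and $\fC_{T'}$. On the derived stack of extensions $0\to F'\to F\to F''\to0$ of finite length sheaves, the map to $(F',F'')$ is quasi-smooth of virtual relative dimension $0$, and the map to $F$ is proper. Pulling back $\xi\times\eta$ by the first and pushing forward by the second defines the Hall product $\xi*\eta$ on $\fC_{T\times T'}$. The next lemma is the associativity argument of \cite{KV}.

\begin{lemma}\label{assoc}
We have
\[
e_\xi(A)e_\eta(B)=e_{\xi*\eta}(A\otimes B),\qquad
f_\eta(B)f_\xi(A)=(-1)^{|A||B|}f_{\xi*\eta}(A\otimes B).
\]
\end{lemma}
\begin{proof}
Consider the derived stack of chains $E_0\subset E_1\subset E_2$, and put $F'=E_1/E_0$, $F''=E_2/E_1$. The map to $(F',F'',E_0)$ factors in two ways. Forgetting first $E_2$ and then $E_1$ writes it as a composite of two base changes of maps $\tau'$. Passing through the data of $E_0$ and the extension $E_2/E_0$ writes it as a base change of $\tau'$ followed by a base change of the quasi-smooth map in the Hall product. The two resulting products of fundamental classes are therefore equal. Multiplying by $\xi\times\eta$ and pushing forward gives the first formula. The map to $(F',F'',E_2)$ gives the second in the same way.
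\end{proof}

\subsection{\bf Heisenberg operators}

For $m>0$ and $\alpha\in H^*(X)$, define
\[
\fa_{-m}(\alpha)=e_{[N_m]}(\alpha),\qquad \fa_m(\alpha)=f_{[N_m]}(\alpha).
\]
The operator $\fa_{-m}(\alpha)$ has cohomological degree $2rm-2+|\alpha|$.

\begin{lemma}\label{prod}
We have $[N_{m_1}]*\dots*[N_{m_\ell}]=[N_{\bm}]$. Consequently the creation operators supercommute, and so do the annihilation operators.
\end{lemma}
\begin{proof}
The product has dimension $\ell$, so it is a multiple of $[N_{\bm}]$. Where the $x_i$ are distinct, the complexes $R\Hom$ between the factors vanish and all extensions split uniquely. So the multiple is $1$. The last assertion follows from Lemma~\ref{assoc}, since $N_{\bm}$ does not depend on the order of the factors.
\end{proof}

\begin{lemma}\label{compare}
Suppose that every nonempty $M_n$ is smooth of dimension $d_n=2rn+d_0$. For $\xi=[N_m]$, both $\theta\cdot[M_n]$ and $\theta'\cdot[M_{n+m}]$ equal the class of the closure of the locus $Y^\circ\subset Y$ where $E$ is locally free at the support point of $F$. Thus for Hilbert schemes, and in the setting of {\rm \cite{Bar}}, our operators are given by the usual correspondences and their transposes.
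\end{lemma}
\begin{proof}
Give $Y$ the structure $N_m\times_{\fC_m}Q_{n,m}$. Both classes have dimension $d_n+rm+1$. Suppose $E^{\vee\vee}/E$ has length $k\ge1$ at the support point. Then $E$ and $E'$ are kernels of punctual quotients of a sheaf in $M_{n-k}$ which is locally free there. Such pairs form a locus of dimension at most
\[
d_{n-k}+2+(rk-1)+\big(r(k+m)-1\big)=d_n+rm.
\]
So we may restrict to $Y^\circ$. There $\tau$ is smooth, which settles the first class and shows that $Y^\circ$ is reduced of dimension $d_n+rm+1$. Its generic points lie over the smooth locus of $N_m\times M_{n+m}$. Near them the section defining $[\tau']$ thus has a reduced zero locus of the expected dimension in a smooth ambient space. This settles the second class.
\end{proof}

On $N_1=X\times B\mathbb G_m$, let $z$ be the first Chern class of the line bundle $\mathcal L=H^0(F)$. Abbreviate
\[
e_i(\alpha)=e_{z^i[N_1]}(\alpha),\quad f_i(\alpha)=f_{z^i[N_1]}(\alpha),\quad
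\mathsf e=e_1(1),\quad \mathsf f=f_1(1).
\]
For the Hilbert schemes, $\mathsf e$ is Lehn's derivative of $\fa_{-1}(1)$, its commutator with $c_1(\cO_X^{[n]})$. By \cite[Theorem~3.10]{Lehn},
\begin{equation}\label{lehn}
[\mathsf e,\fa_{-k}(\beta)]=-k\,\fa_{-k-1}(\beta)\qquad\text{on }\mathbb H_X.
\end{equation}

\subsection{\bf Moduli spaces}\label{sub_coarse}

In case (a), the stack $\mathfrak M_n$ of stable sheaves is a $\mathbb G_m$-gerbe over $M_n$. Scaling $E$ and $F$ simultaneously acts trivially on the bundles (\ref{bundles}). So $[\tau]$ and $[\tau']$ are still defined after these scalar automorphisms are removed from all the stacks involved. We keep the names $Q_{n,m}$ and $Y$ for the resulting spaces.

This process turns $\fC_T\times\mathfrak M_n$ into an \'etale locally trivial fibration over $M_n$ with fibre $\fC_T$. An integral closed substack of $\fC_T$ of dimension $d$ gives a subfibration $g$. Since $R^ig_!\Z=0$ for $i>2d$, its fibrewise fundamental class is a map of sheaves $R^{2d}g_!\Z\to\Z$, and so it is defined globally.

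Hence, for $\xi=[N_{\bm}]$ and $\xi=[\Gamma_m]$, the classes $\theta,\theta'$ and the operators (\ref{ef}) exist over $\Z$ in case (a). They are compatible with the pullback $H^*(M_n)\to H^*(\mathfrak M_n)$. This pullback is injective by the Leray--Hirsch theorem, because $\det\cE$ has nonzero weight $r$. It is therefore enough to prove rational identities among these operators in cases (b) and (c).

\section{\bf Integral operators and integral classes}\label{sect_int}

\subsection{\bf Integral operators in arbitrary rank}\label{sub_int}

For $A\in H^*(X^{[m]})$, define operators on $\bigoplus_nH^*(M_n)$ by
\[
\fa_A=e_{[\Gamma_m]}(A),\qquad \fb_A=f_{[\Gamma_m]}(A).
\]
They are integral whenever $A$ is. So the following identity extends \cite[Proposition~3.5]{QW} to all ranks.

\begin{proposition}\label{key}
Let $A=\fa_{-m_1}(\omega_1)\cdots\fa_{-m_\ell}(\omega_\ell)\vac\in H^*(X^{[m]})$, with $\omega_i\in H^*(X)$. Then, on $\bigoplus_nH^*(M_n)$,
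\[
\fa_A=\fa_{-m_1}(\omega_1)\cdots\fa_{-m_\ell}(\omega_\ell),\qquad
\fb_A=\fa_{m_1}(\omega_1)\cdots\fa_{m_\ell}(\omega_\ell).
\]
\end{proposition}
\begin{proof}
The variety $X^{\bm}\times_{S^mX}X^{[m]}$ has dimension $m+\ell$, and just one component $Z_{\bm}$ of that dimension. The composite of Nakajima's correspondences is a cycle of this dimension on it, of multiplicity one where the points are distinct. So $A$ is the image of $\omega=\omega_1\otimes\dots\otimes\omega_\ell$ under the correspondence $[Z_{\bm}]$.

Compose $[Z_{\bm}]$ with $[\Gamma_m]$ over the smooth projective variety $X^{[m]}$, keeping track of supports. The result is a class on $\fC_{X^{\bm}}$ of dimension $(m+\ell)+m-2m=\ell$. It therefore equals $c\,[N_{\bm}]$ for an integer $c$.

To find $c$, use the map $\iota:X^{[m]}\to\fC_m$, $Z\mapsto\cO_Z$. It is smooth, because $X^{[m]}$ is open in the total space of the bundle $H^0(F)$. Pullback by $\iota$ commutes with the composition above. It takes $[\Gamma_m]$ to the diagonal of $X^{[m]}$ and $[N_{\bm}]$ to $[Z_{\bm}]$. Hence $c=1$.

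It follows that $A\cap[\Gamma_m]$ and $\omega\cap[N_{\bm}]$ have the same image in $H_*^{BM}(\fC_m)$. So $\fa_A=e_{[N_{\bm}]}(\omega)$ and $\fb_A=f_{[N_{\bm}]}(\omega)$. Now apply Lemmas~\ref{assoc} and~\ref{prod}.
\end{proof}

Identify $\mathbb H_X$ with the free supercommutative algebra on the creation operators. Applied to the Hilbert schemes, the proposition shows that the integral classes form a subring $\mathbb H_\Z$. In general it shows that $\mathbb H_\Z$ acts on $\bigoplus_nH^*(M_n;\Z)/\Tor$. Proposition~\ref{rank1} below says that (\ref{ops}) is a $\Z$-basis of this ring.

For the Hilbert schemes, $\tau$ restricts to $\iota$ on $Q_{0,m}=X^{[m]}$. Therefore
\begin{equation}\label{pairing}
\fb_B\,\fa_A\vac=(B,A)\vac\qquad\text{for }A,B\in H^*(X^{[m]}).
\end{equation}

\subsection{\bf Integral classes on Hilbert schemes}

In the next lemma, the first family of classes is treated in \cite{QW} and the second in \cite{QW, LQ}. We derive all three from Lehn's computation of the Chern classes of tautological bundles \cite[Theorem~4.6]{Lehn}, carried out over a circle of parameters.

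\begin{lemma}\label{classes}
For integral $\alpha\in H^2(X)$ and $\beta\in H^1(X)$, the classes
\[
\frac1{\fz_\la}\fa_{-\la}(1)\vac,\qquad
\mathfrak m_{\nu,\alpha}\vac,\qquad
\frac1n\fa_{-n}(\beta)\vac
\]
are integral.
\end{lemma}
\begin{proof}
Let $\Theta$ be a topological line bundle on $X\times S^1$ with first Chern class $u$. Extend all operators linearly over $H^*(S^1)$. Let $\mathcal Z_n\subset X^{[n]}\times X$ be the universal subscheme, and let $\Theta^{[n]}\in K^0(X^{[n]}\times S^1)$ be the direct image of $[\cO_{\mathcal Z_n}]\cdot\Theta$ in topological $K$-theory.

On the nested Hilbert scheme $Q_{n,1}$, the difference $\psi^*\Theta^{[n+1]}-\phi^*\Theta^{[n]}$ is the tensor product of $\mathcal L$ with the pullback of $\Theta$ by the support point. Since $\psi$ has degree $n+1$, the total Chern classes satisfy
\[
(n+1)\,c(\Theta^{[n+1]})=\big(\fa_{-1}(1+u)+\mathsf e\big)\,c(\Theta^{[n]}).
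\]
By (\ref{lehn}) and $\mathsf e\vac=0$, the solution of this recursion is
\begin{equation}\label{chern}
\sum_nc(\Theta^{[n]})s^n=
\exp\Big(\sum_{k\ge1}\frac{(-1)^{k-1}}k\,\fa_{-k}(1+u)s^k\Big)\vac,
\end{equation}
as one checks by differentiating in $s$.

In the coefficient of $s^n$, the part of degree $2n$ involves only the operators $\fa_{-k}(u)$. For $u=\alpha$ it is the $n$-th elementary symmetric function with $\fa_{-k}(\alpha)$ in place of the power sums. The $m_\nu$ are integer polynomials in the elementary functions and $\mathbb H_\Z$ is a ring, so $\mathfrak m_{\nu,\alpha}\vac$ is integral. For $u=\beta t$, with $t$ a generator of $H^1(S^1;\Z)$, this part is $\pm\frac1n\fa_{-n}(\beta)\vac\,t$, since $t^2=0$.

Finally, $u=0$ shows that the sum of $\fa_{-\la}(1)\vac/\fz_\la$ over the partitions of given size and length is integral. We argue as in \cite[Lemma~3.6]{QW}. A term whose partition has two different parts is a product of such terms of smaller size, so it is integral by induction. At most one term remains, and it must be integral too.
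\end{proof}

\begin{proposition}\label{rank1}
The operators {\rm (\ref{ops})} of weight $m$, applied to $\vac$, give a basis of $H^*(X^{[m]};\Z)/\Tor$.
\end{proposition}
\begin{proof}
These classes are integral by Lemma~\ref{classes}, since $\mathbb H_\Z$ is a ring. They form a rational basis by \cite{Nak}. So it suffices to show that their Gram matrix has determinant $\pm1$.

By Nakajima's relations, the pairing on $\mathbb H_X$ factors, up to signs, along the orthogonal decomposition of $H^*(X)$ into $\langle1,x\rangle$, the planes $\langle\beta_j,\gamma_j\rangle$, and $H^2(X)$. In the first factor, $\fa_{-\la}(1)\fa_{-\mu}(x)\vac$ pairs only with the monomial in which $\la$ and $\mu$ are exchanged. The value is $\pm\fz_\la\fz_\mu$, which the denominators in (\ref{ops}) turn into $\pm1$. The same holds for each pair $\rho^j,\sigma^j$.

Thus the Gram matrix has one nonzero block in each row and column of blocks. Up to sign, each block is the Gram matrix of the classes $\prod_i\mathfrak m_{\nu^i,\alpha_i}\vac$ of some fixed weight. By \cite[Theorem~4.6]{QW}, this has determinant $\pm1$ because the matrix $((\alpha_i,\alpha_j))$ does.
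\end{proof}

\section{\bf Commutation relations}\label{sect_rel}

\begin{proposition}\label{heis}
For $m,k>0$, we have on $\bigoplus_nH^*(M_n)$
\[
[\fa_m(\alpha),\fa_{-k}(\beta)]=(-1)^{rm-1}\,rm\,\delta_{m,k}\,(\alpha,\beta)\cdot{\rm Id}.
\]
\end{proposition}

By Subsection~\ref{sub_coarse} we may work in case (b) or (c). Put $\epsilon=(-1)^{r-1}$. For a $K$-theory class $\mathcal G$ of rank $g$, put $C_{\mathcal G}(t)=\sum_k(-1)^kc_k(\mathcal G)t^{g-k}$. We write $\Res_t$ for the coefficient of $t^{-1}$. Define classes on $M_n\times X$ by
\[
h_i=\Res_t\,t^i\,\frac{C_\cE(t+K)-C_\cE(t)}{K\,C_\cE(t)},
\]
where the division by $K$ is formal. Then
\[
h_0=r,\quad h_1=c_1(\cE)+\tbinom r2K,\quad
h_2=2\,{\rm ch}_2(\cE)+(r-1)Kc_1(\cE)+\tbinom r3K^2.
\]

\begin{lemma}\label{length1}
The operator $[f_i(\alpha),e_j(\beta)]$ is multiplication by $\epsilon\int_X\alpha\beta h_{i+j}$.
\end{lemma}
\begin{proof}
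We first show that the commutator is multiplication by its value on $1$. Let $Y_1$, $Y_2$, $Y_3$ be the stacks of diagrams
\[
E\supset G\subset\tilde E,\qquad E\subset G'\supset\tilde E,\qquad
G\subset E,\tilde E\subset G',
\]
where $E,\tilde E\in M_n$ and all inclusions have colength one. They are proper over $M_n$ through $E$. Let $D_k\subset Y_k$ be the closed locus $E=\tilde E$. Outside it we have $G=E\cap\tilde E$ and $G'=E+\tilde E$ in the common double dual. So the maps $Y_3\to Y_1$ and $Y_3\to Y_2$ identify the three complements with one stack $g:Y'\to M_n$. They also identify the three groups $H^*(Y_k,D_k)$ with $H^*(M_n,Rg_!\Q)$.

For $v\in H^*(M_n)$, write $v$ and $\tilde v$ for its pullbacks through $E$ and $\tilde E$. The two terms of the commutator are the direct images of $\vartheta_1\tilde v$ and $\vartheta_2\tilde v$, for bivariant classes $\vartheta_k$ of $Y_k\to M_n$. Here $\vartheta_k$ is the product of $z^i\alpha[N_1]\times z^j\beta[N_1]$ with the fundamental class of the derived map which sends a diagram to
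\[
(E/G,\ \tilde E/G,\ E)\quad\text{for }k=1,\qquad
(G'/\tilde E,\ G'/E,\ E)\quad\text{for }k=2.
\]
Outside $D_k$, both derived stacks are the stack of bicartesian squares of torsion-free sheaves $G,E,\tilde E,G'$, and the two maps agree. So $\vartheta_1$ and $\vartheta_2$ have the same restriction to $Y'$.

The class $\tilde v-v$ vanishes on $D_k$, and $D_k$ is a retract of $Y_k$. Hence it lifts uniquely to $H^*(Y_k,D_k)$. By uniqueness on $Y_3$, the lifts for $k=1,2$ are the same element of $H^*(M_n,Rg_!\Q)$. On this group the Gysin map of $\vartheta_k$ depends only on $\vartheta_k|_{Y'}$. Thus $\tilde v$ may be replaced by $v$ in the commutator, and our claim follows from the projection formula.

The value on $1$ is computed as in \cite{Neg}. By (\ref{bundles}), $Q_{n,1}$ is the zero locus of a section of $W_1^\vee\otimes\mathcal L$ on the bundle of quotient lines $\mathcal L$ of $W_0$ over $M_n\times X$. Likewise $Q_{n-1,1}$ is the zero locus of a section of $W_0\otimes K^{-1}\otimes\mathcal L^{-1}$ on the bundle of lines $\mathcal L\subset W_1\otimes K^{-1}$. By the projective bundle formula, the direct images of $z^i$ in $M_n\times X$ are respectively
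\begin{equation}\label{push}
\Res_t\,\frac{t^i}{C_\cE(t)}\qquad\text{and}\qquad
\epsilon\,\Res_t\,t^iC_\cE(t+K).
\end{equation}
Let $\Delta$ be the diagonal of $X\times X$. Along a modification of length one, $\cE/\cE'=\mathcal L\otimes\cO_\Delta$. Riemann--Roch for $\Delta$ gives
\[
C_{\cE'}(t)=C_\cE(t)\Big(1+\frac{\Delta}{(t-z)(t-z-K)}\Big).
\]
It follows that each term of $[f_i(\alpha),e_j(\beta)]1$ equals
\[
\epsilon\int_{X\times X}(\alpha\otimes\beta)\Res_z\Res_w\,z^iw^j\,
\frac{C_\cE(w+K)}{C_\cE(z)}\Big(1+\frac{\Delta}{(w-z)(w-z+K)}\Big).
\]
Here $z,w$ are now variables, $C_\cE(z)$ comes from the first factor $X$, and $C_\cE(w+K)$ from the second. The last fraction is expanded in $w^{-1}$ for the first term and in $z^{-1}$ for the second.

The difference of the two expansions extracts the residues at $w=z$ and $w=z-K$. We obtain
\[
\epsilon\int_X\alpha\beta\,\Res_z\,z^i\,
\frac{z^jC_\cE(z+K)-(z-K)^jC_\cE(z)}{K\,C_\cE(z)}.
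\]
This is $\epsilon\int_X\alpha\beta h_{i+j}$, because a polynomial has no residue.
\end{proof}

\begin{lemma}\label{raise}
For $k>0$ we have $[\mathsf e,\fa_{-k}(\beta)]=-k\,\fa_{-k-1}(\beta)$ and $[\mathsf f,\fa_k(\beta)]=k\,\fa_{k+1}(\beta)$.
\end{lemma}
\begin{proof}
After exchanging the two factors of $X^2$ in the second, the classes $z[N_1]*[N_k]$ and $[N_k]*z[N_1]$ both lie on $\fC_{X^{(1,k)}}$. They have dimension one, and they agree where the two points are distinct. So their difference comes from the part over the diagonal, which is the irreducible one-dimensional stack $N_{k+1}$. It therefore equals $c\,[N_{k+1}]$, where $c$ does not depend on $(M_n)$. By Lemma~\ref{assoc},
\[
[\mathsf e,\fa_{-k}(\beta)]=c\,\fa_{-k-1}(\beta),\qquad
[\fa_k(\beta),\mathsf f]=c\,\fa_{k+1}(\beta).
\]
Taking the Hilbert schemes and using (\ref{lehn}), we find $c=-k$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{heis}]
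Let $\fa_0(\beta)$ be multiplication by $\int_X\beta h_1$. It supercommutes with all the operators (\ref{ef}), since $c_1(\cE)=c_1(\cE')$ on $Q_{n,m}\times X$. By Lemma~\ref{length1},
\[
[\fa_1(\beta),\mathsf e]=[\mathsf f,\fa_{-1}(\beta)]=\epsilon\,\fa_0(\beta),
\]
and $[\mathsf f,\mathsf e]$ acts on $H^*(M_n)$ as the scalar $-2\epsilon n+{\rm const}$. We claim that
\begin{equation}\label{lower}
[\mathsf f,\fa_{-k}(\beta)]=\epsilon k\,\fa_{1-k}(\beta)\qquad(k\ge1).
\end{equation}
This holds for $k=1$. If it holds for $k$, then Lemma~\ref{raise} gives
\begin{align*}
-k[\mathsf f,\fa_{-k-1}(\beta)]
&=[[\mathsf f,\mathsf e],\fa_{-k}(\beta)]+[\mathsf e,[\mathsf f,\fa_{-k}(\beta)]]\\
&=-\epsilon\big(2k+k(k-1)\big)\fa_{-k}(\beta),
\end{align*}
which is (\ref{lower}) for $k+1$.

The proposition for $m=k=1$ is contained in Lemma~\ref{length1}. If $[\fa_1(\alpha),\fa_{-k}(\beta)]$ is a scalar, then
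\[
-k[\fa_1(\alpha),\fa_{-k-1}(\beta)]
=\epsilon[\fa_0(\alpha),\fa_{-k}(\beta)]+[\mathsf e,[\fa_1(\alpha),\fa_{-k}(\beta)]]=0.
\]
This settles $m=1$. Suppose the proposition holds for $m$ and all $k$. By Lemma~\ref{raise}, the Jacobi identity and (\ref{lower}),
\[
m[\fa_{m+1}(\alpha),\fa_{-k}(\beta)]
=-[\fa_m(\alpha),[\mathsf f,\fa_{-k}(\beta)]]
=(-1)^rk\,[\fa_m(\alpha),\fa_{1-k}(\beta)].
\]
This gives the case $m+1$.
\end{proof}

\section{\bf Integral bases for the cohomology of moduli spaces}\label{sect_bases}

Throughout this section $\Bbbk=\Z[1/r]$.

\subsection{\bf Structure of the lattices}\label{sub_lattice}

Take $\xi=[\Gamma_m]$ in Subsection~\ref{sub_hecke}. Since $X^{[m]}$ is smooth, $\theta$ can also be regarded as a bivariant class for $Y\to X^{[m]}\times M_n$. Pulling back to $Y$ and applying the Gysin maps of $\theta'$ and $\theta$, we get
\[
\be_m:H^*(X^{[m]}\times M_n)\to H^*(M_{n+m}),\qquad
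\bff_m:H^*(M_{n+m})\to H^*(X^{[m]}\times M_n).
\]
These maps are defined over $\Z$ and have degrees $2(r-1)m$ and $-2(r-1)m$. We have $\be_m(A\otimes v)=\fa_Av$, and the contraction of $\bff_mv$ with $(B,-)$ is $\fb_Bv$. Put
\[
\sH_m=H^*(X^{[m]};\Bbbk)/\Tor,\qquad \sG_n=H^*(M_n;\Bbbk)/\Tor.
\]
Summing over $m$ and $n$ gives graded maps $\be:\sH\otimes\sG\to\sG$ and $\bff:\sG\to\sH\otimes\sG$, with $\be_0=\bff_0={\rm Id}$.

\begin{definition}\label{split}
Such a system $(\sH,\sG,\be,\bff)$ is \emph{split} if there are a graded submodule $\sP\subset\sG$ and a graded automorphism $\kappa$ of $\sH$ such that:
\begin{enumerate}
\item[(S1)] $\be:\sH\otimes\sP\to\sG$ is bijective;
\item[(S2)] $(1\otimes j)\bff\be=\kappa\otimes1$ on $\sH\otimes\sP$, where $j:\sG\to\sP$ is the projection with kernel $\be(\sH_{>0}\otimes\sP)$.
\end{enumerate}
\end{definition}

In a split system, $j$ is determined recursively. Namely, put
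\begin{equation}\label{rec}
\mathsf D_n=\bigoplus_{m\ge1}\sH_m\otimes\sP_{n-m},\qquad
\mathbf E_n=\be|_{\mathsf D_n},\qquad
\mathbf F_n=\sum_{m\ge1}(1\otimes j)\bff_m:\sG_n\to\mathsf D_n.
\end{equation}
These involve $j$ only on $\sG_k$ for $k<n$. By (S2), $\mathbf F_n\mathbf E_n=\kappa\otimes1$ and $\mathbf F_n(\sP_n)=0$. Hence
\begin{equation}\label{proj}
j=1-\mathbf E_n(\mathbf F_n\mathbf E_n)^{-1}\mathbf F_n\qquad\text{on }\sG_n.
\end{equation}

\begin{proposition}\label{global}
The system $(\sH,\sG,\be,\bff)$ is split, with $\sP_n=\Omega_n\otimes\Bbbk$.
\end{proposition}
\begin{proof}
We may assume $\sG\ne0$. First work over $\Q$. By Lemma~\ref{prod} and Proposition~\ref{heis}, $\sG\otimes\Q$ is a Heisenberg module of nonzero level whose grading is bounded below. Such a module is the tensor product of the Fock space with its space of vacuum vectors (see \cite[Lemma~9.13]{Kac}; odd generators are treated in the same way). This is (S1).

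For a monomial $A\in H^*(X^{[m]})$ in $\ell$ creation operators, put
\[
\kappa(A)=(-1)^{(r-1)m}r^\ell A.
\]
Let $v$ be a vacuum class and $B\in H^*(X^{[k]})$. We compute $\fb_B\fa_Av$ by Proposition~\ref{key}, moving the annihilation operators to the right. For $k>m$ the result is $0$, and for $k<m$ it lies in the kernel of $j$. For $k=m$ every creation operator must be contracted. The commutator $[\fa_i,\fa_{-i}]$ in rank $r$ is $(-1)^{(r-1)i}r$ times the one in rank one. So comparison with (\ref{pairing}) gives $\fb_B\fa_Av=(B,\kappa A)v$. This proves (S2), and also
\begin{equation}\label{top}
\bff_m\be(A\otimes v)=\kappa A\otimes v,\qquad
\bff_k\be(A\otimes v)=0\quad(k>m).
\end{equation}

We now show by induction on $n$ that $j$ preserves the lattice $\sG_n$. Assume this for all $k<n$, so that $j(\sG_k)=\sP_k$. Then $\mathbf E_n$ and $\mathbf F_n$ are maps between the lattices $\mathsf D_n$ and $\sG_n$. In each cohomological degree, $\mathbf F_n\mathbf E_n=\kappa\otimes1$ is an endomorphism of a free $\Bbbk$-module of finite rank. Its determinant is a power of $r$ up to sign, so it is invertible over $\Bbbk$. By (\ref{proj}), $j$ preserves $\sG_n$, and $\sG_n=\sP_n\oplus\mathbf E_n(\mathsf D_n)$. Thus (S1) holds over $\Bbbk$. Finally, $\kappa$ is an automorphism of the lattice $\sH$ because $\kappa\otimes1$ is one of $\sH\otimes\sP$.
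\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Propositions~\ref{key} and~\ref{rank1}, the operators (\ref{ops}) are the $\fa_A$ for $A$ in a $\Z$-basis of $\mathbb H_\Z$. This proves (i). Part (ii) is then condition (S1) in Proposition~\ref{global}.
\end{proof}

\subsection{\bf Torsion}

We are now in case (a) or (c). We shall run the recursion (\ref{rec}), (\ref{proj}) on sheaves whose stalks have torsion-free cohomology.

In case (c), let $\pi:M_n\to U_n=S^nX$ be the support map. In case (a), let $\pi:M_n\to U_n$ be the topological quotient which identifies sheaves $E$ with the same bundle $V=E^{\vee\vee}$ and the same cycle $c=[V/E]$; this is the Gieseker--Uhlenbeck map. Two sheaves are identified exactly when they have a common subsheaf whose two quotients are of finite length and have the same cycle. Taking the intersection in $V$ bounds the length needed in terms of $n$. So the graph of the relation is the image of finitely many spaces $Q_{n,m}\times_{M_{n+m}\times S^mX}Q_{n,m}$, each proper over $M_n$. Hence $U_n$ is locally compact and Hausdorff, and $\pi$ is proper.

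In both cases, addition of cycles gives a map $s:S^mX\times U_n\to U_{n+m}$ with finite fibres. It is continuous and proper, because $Q_{n,m}$ maps properly to both spaces and onto the first. Let $\pi_m:X^{[m]}\to S^mX$ be the Hilbert--Chow morphism, and put
\[
\mathcal G_n=R\pi_*\Bbbk,\qquad
\mathcal H_m=R\pi_{m*}\Bbbk[-2(r-1)m],\qquad
\mathcal H_m\star\mathcal K=s_*(\mathcal H_m\boxtimes\mathcal K).
\]
The maps from $Y$ to $U_{n+m}$ through $M_{n+m}$ and through $X^{[m]}\times M_n$ coincide. So $\be_m$ and $\bff_m$ are induced by morphisms in the derived category
\[
\be_m:\mathcal H_m\star\mathcal G_n\to\mathcal G_{n+m},\qquad
\bff_m:\mathcal G_{n+m}\to\mathcal H_m\star\mathcal G_n.
\]

To describe their stalks, fix the bundle $V$ and a finite set $\Sigma\subset X$. For an effective cycle $c$ supported in $\Sigma$, let $\sH^\Sigma_c$ and $\sG^\Sigma_c$ be the cohomology with coefficients in $\Bbbk$ of the fibres over $c$ of the Hilbert scheme and of the Quot scheme of $V$. These fibres are products of punctual Quot schemes.

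A punctual Quot scheme is homotopy equivalent to a moduli space of framed sheaves on $\PP^2$, and its integral cohomology is free and concentrated in even degrees \cite[Section~3]{NY}. This moduli space is a smooth quiver variety. By \cite[Theorem~1.2]{MN}, its integral cohomology is therefore generated by the Chern classes of the tautological bundle, which restricts to $H^0(V/E)$.

By proper base change and the K\"unneth formula, the stalks of $\be$ and $\bff$ form a system $(\sH^\Sigma,\sG^\Sigma,\be,\bff)$, graded by the cycles $c$. It is the same in cases (a) and (c). Indeed, a stable bundle $V$ is simple, so the map from its Quot schemes to the moduli spaces identifies the fibres of $\pi$, and $\theta,\theta'$ are compatible with this base change.

\begin{lemma}\label{local}
The system $(\sH^\Sigma,\sG^\Sigma,\be,\bff)$ is split.
\end{lemma}
\begin{proof}
Suppose first that $\Sigma$ is one point. Let $(\sH,\sG,\be,\bff)$ be the global system of the schemes $\Quot(V,n)$. The restriction maps $\sH\to\sH^\Sigma$ and $\sG\to\sG^\Sigma$ commute with $\be$ and $\bff$. They are onto, because the tautological bundles are defined globally. Let $\sP^\Sigma$ be the image of $\sP$.

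Formula (\ref{top}) with $v=1\in\sG_0$ shows that $\kappa$ descends to $\sH^\Sigma$. There it is surjective, hence bijective in each weight. The map $\be:\sH^\Sigma\otimes\sP^\Sigma\to\sG^\Sigma$ is onto by Proposition~\ref{global}. Suppose it kills $\sum_{k\le m}u_k$, with $u_k\in\sH^\Sigma_k\otimes\sP^\Sigma$. Applying $\bff_m$ and using (\ref{top}) gives $(\kappa\otimes1)u_m=0$, so $u_m=0$. This proves (S1). Consequently $j$ commutes with restriction, and (S2) follows from its global version.

For general $\Sigma$, the system is the tensor product of the systems of the points $y\in\Sigma$. To see this, note that over a small neighbourhood of a cycle supported in $\Sigma$, the spaces $X^{[m]}$, $\fC_m$ and $\Gamma_m$ are products indexed by $\Sigma$, with $F=\bigoplus_yF_y$. If $V/E$ is supported in $\Sigma$, let $E_y\subset V$ agree with $E$ at $y$ and with $V$ elsewhere. Then
\[
R\Hom(E,F)=\bigoplus_yR\Hom(E_y,F_y),\qquad
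R\Hom(F,E)=\bigoplus_yR\Hom(F_y,E_y).
\]
So over the fibres of $\pi$ the classes $\theta$ and $\theta'$ are external products. A tensor product of split systems is split: take the tensor products of the $\sP$, $j$ and $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{torsion}]
We construct by induction direct summands $\mathcal P_n$ of $\mathcal G_n$ whose projectors induce, on all stalks, the maps $j$ given by Lemma~\ref{local}. Suppose this is done for indices less than $n$. Put
\[
\mathcal D_n=\bigoplus_{m\ge1}\mathcal H_m\star\mathcal P_{n-m},
\]
and define $\mathbf E_n:\mathcal D_n\to\mathcal G_n$ and $\mathbf F_n:\mathcal G_n\to\mathcal D_n$ as in (\ref{rec}). By Lemma~\ref{local}, $\mathbf F_n\mathbf E_n$ is bijective on the cohomology of every stalk, so it is an isomorphism. Hence $\mathcal G_n\cong\mathcal P_n\oplus\mathcal D_n$, where $\mathcal P_n$ is the image of the projector (\ref{proj}). This projector induces $j$ on stalks, and the induction continues.

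Put $P_n=R\Gamma(U_n,\mathcal P_n)$. Taking global sections and using the K\"unneth formula gives the stated quasi-isomorphism. On cohomology modulo torsion the projectors obey the recursion of Subsection~\ref{sub_lattice}, so $H^*(P_n)/\Tor=\Omega_n\otimes\Bbbk$.

If $r\ge2$, the terms with $m\ge1$ have no cohomology in degree $0$. So $H^0(P_k)=H^0(M_k;\Bbbk)$, and $\Bbbk$ is a direct summand of $P_k$ whenever $M_k\neq\emptyset$. This gives the last assertion.
\end{proof}

\subsection{\bf Primes dividing the rank}

\begin{proof}[Proof of Theorem~\ref{sharp}]
We first construct a slope stable bundle $V$ of rank $r$ on a surface such that
\begin{equation}\label{rigid}
\Ext^1(V,V)=0\quad\text{and}\quad
\mathcal End(V)\otimes K\text{ is globally generated}.
\end{equation}
Start from the pullback of $T_{\PP^r}$ to $\PP^r\times\PP^1$. It has no self-extensions. It is slope stable for $\cO(1,1)$, as one sees by restricting a subsheaf to general fibres of the two projections. Cut $r-1$ times by a general hypersurface of large degree. At each step stability is preserved by the theorem of Mehta and Ramanathan \cite[Theorem~7.2.8]{HL}. The vanishing of $H^1(\mathcal End\,V)$ is preserved too, since $H^2(\mathcal End\,V(-a))=0$ for $a\gg0$ in dimension at least three. The second condition in (\ref{rigid}) holds by adjunction when the last degree is large.

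Take $L=\det V$ and $n=c_2(V)$. Then $V$ is an isolated point of $M_n$. Let $E\subset V$ have colength one. By Serre duality, $\Ext^2(E,E)$ is dual to the space of sections of $\mathcal End(V)\otimes K$ which preserve a given hyperplane in one fibre of $V$. By (\ref{rigid}), this space has codimension $r-1$. Since $E$ and $V$ are simple and $\chi(E,E)=\chi(V,V)-2r$, we find
\[
\dim\Ext^1(E,E)=2r-(r-1)=r+1.
\]
The sheaves $E$ are parameterized injectively by the projective bundle $\PP(V)$, which has dimension $r+1$. So $M_{n+1}$ is smooth at these points, and $\PP(V)$ is one of its connected components.

Let $v\in H^0(M_n;\Z)$ be the characteristic function of the point $V$, and put $w=\fa_{-1}(x)v$. This class has degree $2r+2$ and vanishes outside $\PP(V)$. A vector bundle is not a proper subsheaf of finite colength in a torsion-free sheaf, so $v$ is a vacuum class. By Proposition~\ref{heis}, $\fa_1(1)w=\epsilon rv$. On the other hand, the value of $\fa_1(1)w$ at $V$ is $\int_{\PP(V)}w$. Thus $w$ is $\pm r$ times the class of a point.

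It follows that $\fa_{-1}(x)$ is not injective modulo any prime $p$ dividing $r$. But multiplication by $\fa_{-1}(x)$ maps the basis (\ref{ops}) of $\mathbb H_\Z$ injectively into itself. So it is injective modulo $p$ on every free $\mathbb H_\Z\otimes\Z_{(p)}$-module.
\end{proof}

\begin{remark}
The statement over $\Z$ can fail even when all the $M_n$ are smooth and projective. Take $X=\PP^2$, $r=2$ and $L=K$. The first nonempty space is $M_3$, which consists of the cotangent bundle. Let $v$ generate $H^0(M_3;\Z)$, and let $\cE$ be a universal sheaf on $M_4\times X$. By (\ref{push}), $\fa_{-1}(1)v=\int_Xc_3(\cE)$. Write $c_1(\cE)=K+a$ with $a\in H^2(M_4;\Z)$. The sheaves in $M_4$ have $\chi=-2$, and Grothendieck--Riemann--Roch gives
\[
2\,c_1\big(R\Gamma(X,\cE)\big)=\int_Xc_3(\cE)-2a.
\]
So $\fa_{-1}(1)v$ is divisible by $2$ and belongs to no integral basis.
\end{remark}

\end{document}
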